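\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[The flow of weights and rigidity of embeddings]
{The flow of weights and rigidity of embeddings of injective factors}
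\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L36; Secondary 46L30, 37A40, 03E15}
\keywords{flow of weights, conditional expectation, Araki-Woods factors, KMS states, tail boundary, Borel reducibility}

\begin{document}

\begin{abstract}
We show that every type III factor contains, with expectation, injective type III$_0$ factors $M_H$ indexed by
the subgroups of any given countable amenable group, such that $M_H$ embeds into $M_K$ with expectation exactly when
$H$ is virtually conjugate into $K$. None of them contains a type III Araki-Woods factor with expectation,
and all arise from KMS states of one gauge action. We also show that complete isomorphism of the preduals of
injective type III factors is a Borel relation that is not reducible to any orbit equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}
By the work of Connes \cite{C76}, Krieger \cite{Kr76}, and Haagerup \cite{H87}, the flow of weights \cite{CT77}
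decides when two injective type III factors are isomorphic. The next question is when one of them sits inside another.
Without further conditions this always happens, and the relation that respects modular theory is embedding with
a normal conditional expectation, which we denote by $N\emb M$.

Haagerup-Musat \cite{HM09} showed that this relation governs the operator space structure of the preduals:
for injective type III factors, $N_*$ and $M_*$ are completely isomorphic if and only if $N\emb M$ and $M\emb N$.
Extending \cite{HRS03}, they proved that the factors whose flows have a finite invariant measure form a single class,
and they found a continuum of other classes by means of a numerical invariant. Gao-Huang-Zhu \cite{GHZ26} and
Gao-Huang \cite{GH26} have recently described Banach space isomorphism of the associated $L^p$-spaces in terms of maps
between the flows.

Flows of weights are most easily handled when they are presented as boundaries of Markov chains.
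Connes-Woods \cite{CW89} obtained such a presentation for the Araki-Woods (ITPFI) factors, and Izumi \cite{I18} for
the factors generated by KMS states of gauge actions on Cuntz-Pimsner algebras. The type III examples worked out in
\cite{I18} have finite invariant measures, so that they all embed into one another, and the search for flows of
a different kind is proposed there. The purpose of this paper is to show that without a finite invariant measure
the relation $\emb$ can be very rigid, and that this rigidity is present inside every type III factor.

Given a type III factor $M$ and a countable amenable group $G$, we construct injective type III$_0$ factors
$M_H\emb M$, indexed by the subgroups $H\subset G$, such that $M_H\emb M_K$ holds if and only if a finite index
subgroup of $H$ is conjugate into $K$ (Theorem \ref{main}). This condition on subgroups is familiar from Popa's
intertwining theory \cite{P06}. Here, however, all the algebras are amenable, and the embedding is not assumed to respect
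any ambient structure. All the $M_H$ come from extreme KMS states of a single gauge action from \cite{I18},
at a single temperature.

It is classical that there are injective factors that are not ITPFI (see \cite{Kr72}, \cite{C73}, \cite{CW85}).
Our factors have a hereditary form of this property: they contain no type III ITPFI factor with expectation.
In particular, the Araki-Woods factors do not exhaust the preduals of injective factors, even up to complete isomorphism
(Corollary \ref{predual}). The simple random walk gives an explicit factor of this kind (Example \ref{walk}).
We also show that there is no minimal type III factor, and that no family of fewer than $2^{\aleph_0}$ type III factors
can detect type III by embeddings with expectation (Corollary \ref{nobasis}).

Finally we prove that $\emb$ is a Borel relation on the injective type III factors, and that every $K_\sigma$
quasi-order reduces to it (Theorem \ref{complexity}). Consequently their preduals cannot be classified by
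the orbits of any Polish group action.

The flows that we construct come from tail boundaries of time dependent Markov chains in which a long return time
reveals the state of the chain. Sparse return times have been used to restrict the joinings of infinite measure preserving
transformations (see \cite{Ry11}, \cite{D15}), and the method of deriving families of examples from one system with
few joinings goes back to Rudolph \cite{Ru79}. What we need in addition is to place such a system below an arbitrary
conservative flow, and to keep its rigidity under extensions with infinite fibers.

\section{Embeddings with expectation}
All von Neumann algebras have separable preduals, and all measure spaces are standard. For factors $N$ and $M$,
we write $N\emb M$ if $N$ is isomorphic to a subfactor of $M$ that is the range of a faithful normal conditional
expectation. When $M$ is of type III, its non-zero corners are isomorphic to $M$, and so nothing changes if we drop
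unitality or faithfulness.

For a non-singular action of $\R$ or $\Z$ on $X$, we regard $L^1(X)$ as the space of absolutely continuous measures,
and denote by $\theta_t$ the push-forward by the time $t$ map. Its positive elements of norm one are called states.
For a probability measure $\mu$ on the group, we set $\mu*f=\int\theta_tf\,d\mu(t)$.

\begin{definition}
A Markov map from $X$ to $Y$ is a positive linear map $L^1(X)\to L^1(Y)$ that preserves the total mass and commutes
with $\theta$. We write $X\preceq Y$ if there is one.
\end{definition}

We denote by $X_M$ the flow of weights of a factor $M$. It is ergodic, and it is conservative if and only if $M$
is of type III. Haagerup-St{\o}rmer \cite{HS90} attach to $\varphi\in M_*^+$ an element $\hat\varphi\in L^1(X_M)_+$
of mass $\varphi(1)$. This assignment is additive for orthogonal supports, is unchanged if $\varphi$ is transported
by a partial isometry, and satisfies
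\begin{equation}\label{scale}
(e^{-t}\varphi)^\wedge=e^{-t}\theta_t\hat\varphi .
\end{equation}
For $M$ of type III, their main theorem states that
\begin{equation}\label{HS1}
\inf_{u\in U(M)}\|u\varphi u^*-\psi\|=\|\hat\varphi-\hat\psi\|,
\end{equation}
\begin{equation}\label{HS2}
\{\hat\varphi;\;\varphi\in M_*^+\}=\{\chi\in L^1(X_M)_+;\;e^{-t}\theta_t\chi\leq\chi,\ \forall t\geq0\}.
\end{equation}

We claim no novelty for the next proposition. The case of the injective III$_1$ factor $N$ is in
\cite[Section 3]{HM09}, whose method we follow; for Markov maps between general flows compare \cite{GHZ26}, \cite{GH26}.

\begin{proposition}\label{dictionary}
Let $N$ and $M$ be type III factors. If $N\emb M$, then $X_N\preceq X_M$. The converse holds if $N$ is injective.
\end{proposition}

\begin{proof}
An expectation from $M$ onto $N$ extends to a normal expectation between the continuous cores commuting with the dual
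actions. It sends the center into the center, and the predual of this restriction is a Markov map.

Conversely, let $N$ be injective and let $\Phi$ be a Markov map. There are a faithful normal state $\varphi$ of $N$
and increasing $\sigma^\varphi$-invariant finite dimensional unital subalgebras $N_n$ generating $N$.
Indeed, $N$ is either ITPFI or a Krieger factor, and every ergodic non-singular transformation is orbit equivalent to
a Markov odometer on a Bratteli diagram \cite{DH03}.

We call a pair consisting of a unital embedding $\iota:N_n\to M$ and a normal state $\psi$ of $M$ adapted if
\begin{itemize}
\item[(a)] $x\in N_n$, $c>0$, and $x\varphi=c\varphi x$ imply $\iota(x)\psi=c\psi\iota(x)$,
\item[(b)] $(\iota(e)\psi)^\wedge=\Phi((e\varphi)^\wedge)$ for all projections $e\in N_n$ commuting with $\varphi$.
\end{itemize}
Choose matrix units $e^v_{ij}$ of $N_n$ diagonalizing the density of $\varphi|_{N_n}$, and set $w^v_i=\varphi(e^v_{ii})$.
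Then (a) means that
$$\psi=\sum_{v,i}\frac{w^v_i}{w^v_1}\,\iota(e^v_{i1})\psi_v\iota(e^v_{1i})$$
with positive functionals $\psi_v$ supported under $\iota(e^v_{11})$, and $\varphi$ has the same form in $N$.
Every projection as in (b) is a sum of projections equivalent to some $e^v_{ii}$ in the centralizer of $\varphi|_{N_n}$.
By (\ref{scale}) and the equivariance of $\Phi$, condition (b) therefore reduces to
$\hat\psi_v=\Phi((e^v_{11}\varphi)^\wedge)$ for all $v$. Since $\Phi$ preserves the inequalities in (\ref{HS2}),
adapted pairs exist. They satisfy $\psi\circ\iota=\varphi|_{N_n}$.

Any two unital embeddings of $N_n$ into $M$ are unitarily conjugate. If $(\iota,\psi)$ and $(\iota,\psi')$ are adapted,
then (\ref{HS1}) for the corners given by $\iota(e^v_{11})$ yields unitaries $u\in\iota(N_n)'\cap M$ with
$\|u\psi'u^*-\psi\|$ arbitrarily small. Adapted pairs for $N_{n+1}$ restrict to adapted pairs for $N_n$.
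Hence we can choose adapted pairs $(\iota_n,\psi_n)$ such that $\iota_{n+1}$ extends $\iota_n$ and
$\|\psi_{n+1}-\psi_n\|\leq2^{-n}$.

The limits $\iota$ and $\psi$ satisfy (a) and $\psi\circ\iota=\varphi$ on $\bigcup_nN_n$. By (a), the support $p$ of
$\psi$ commutes with the image of $\iota$, and the modular group of $\psi|_{pMp}$ preserves each $\iota(N_n)p$.
These algebras generate a copy of $N$, which has an expectation in $pMp\cong M$ by Takesaki's theorem.
\end{proof}

For a transformation on $X$ and $a>0$, we denote by $X^a$ the suspension flow on $X\times[0,a)$.

\begin{lemma}\label{suspension}
Let $a>0$.
\begin{itemize}
\item[(1)] For transformations, $X\preceq Y$ if and only if $X^a\preceq Y^a$.
\item[(2)] For every conservative ergodic flow $Z$, there is a conservative ergodic transformation $Y$ with $Y^a\preceq Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Tensoring with the normalized Lebesgue measure and integrating over $[0,a)$ are Markov maps in both directions between
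$X$ and the time $a$ map of $X^a$. Moreover, a Markov map $\Psi$ from $X$ to the time $a$ map of a flow $Z$ gives
the Markov map $f\mapsto\int_0^a\theta_s\Psi(f(\cdot,s))ds$ from $X^a$ to $Z$. This proves (1).

For (2), the group $\R/a\Z$ acts ergodically on the algebra of functions fixed by the time $a$ map of $Z$. If this algebra is trivial,
we take the time $a$ map as $Y$. Otherwise it is $L^\infty(\R/\frac ak\Z)$ for some $k\in\N$, and $Z$ is the suspension
of a transformation $T$ with ceiling $a/k$. The time $a$ map is then $T^k\times\mathrm{id}$, where $T^k$ is conservative
and ergodic, and we take $T^k$.
\end{proof}

The following necessary condition will be used to exclude ITPFI subfactors.

\begin{lemma}\label{ITPFI}
Let $S$ be a conservative ergodic transformation of $X$, and let $A\subset X$ have positive measure.
Assume $X_N\preceq X^a$ for a type III ITPFI factor $N$. Then there are $\kappa>0$, $g\in L^1(X)_+$,
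probability measures $\mu_j$ on $\Z$, and states $\lambda_j\in L^1(X)$ with
\begin{equation}\label{factorization}
\mu_j*\lambda_j\leq g,\qquad(\mu_j*\lambda_j)(A)\geq\kappa,\qquad\lim_{j\to\infty}\sup_{t\in\Z}\mu_j(\{t\})=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $(N,\varphi)=\bigotimes_i(M_{k_i}(\C),\Tr(\rho_i\,\cdot))$ with $\rho_i$ invertible.
Let $\tilde\mu_j=\sum_w w\,\delta_{-\log w}$, where $w$ runs over the eigenvalues of $\rho_1\otimes\cdots\otimes\rho_j$
with multiplicity. By (\ref{scale}), $\hat\varphi$ is the convolution of $\tilde\mu_j$ with a state.
Applying a Markov map, we get states on $X^a$ with $\chi=\tilde\mu_j*\tilde\lambda_j$ for all $j$.

By \cite{C73}, the set of $t$ with $\sum_i(1-|\Tr\rho_i^{1+t\sqrt{-1}}|)<\infty$ is the invariant $T(N)$.
It is a proper Borel subgroup of $\R$, and hence a null set. Thus the Fourier transforms of $\tilde\mu_j$ tend to $0$
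almost everywhere, and Esseen's concentration inequality gives $\sup_t\tilde\mu_j([t,t+a])\to0$.

Let $\mu_j(\{k\})=\tilde\mu_j([ka,ka+a))$, let $Q:L^1(X^a)\to L^1(X)$ be integration over $[0,a)$, and set
$\lambda_j=Q\tilde\lambda_j$. For $f\geq0$ and $t\in[ka,ka+a)$ we have $\theta_kQf\leq(1+\theta_{-1})Q\theta_tf$.
Hence $\mu_j*\lambda_j\leq g_0:=(1+\theta_{-1})Q\chi$. Choose $L$ so that $g_0$ has mass at most $1/2$ outside
$\bigcup_{|k|\leq L}S^kA$. After translating each $\mu_j$ by at most $L$, we get (\ref{factorization}) with
$\kappa=1/(4L+2)$ and $g=\sum_{|k|\leq L}\theta_kg_0$.
\end{proof}

We now fix the gauge action to be used. Let $\N_0=\N\cup\{0\}$, and let $E$ be the free Hilbert module of rank three
over $C(\{0,1\}^{\N_0})$, on which $f$ acts from the left by
$\operatorname{diag}(1_{\{0\}}\otimes f,1_{\{0\}}\otimes f,1_{\{1\}}\otimes f)$.
This is \cite[Example 4.5]{I18} with $s=2$ and $t=1$. Let $\gamma$ be the gauge action on the nuclear C$^*$-algebra
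$\cO_E$, let $\beta=\frac12\log2$, and let $\ex K_\beta(\gamma)$ be the set of extreme $\beta$-KMS states.
By \cite[Theorem 4.8 and Lemma 3.2]{I18}, a face of the simplex of $\beta$-KMS states is affinely parametrized by
the probability measures $\nu$ on $\{0,1\}^\Z$ with
\begin{equation}\label{conformal}
\frac{d\nu\circ\sigma}{d\nu}(x)=2^{\frac12-x_0},
\end{equation}
where $\sigma$ is the shift. The flow of weights of the corresponding von Neumann algebra is the suspension of
$(\nu,\sigma)$ with ceiling $\beta$.

\begin{lemma}\label{KMS}
Let $(X,m,S)$ be a conservative ergodic $\sigma$-finite measure preserving transformation.
\begin{itemize}
\item[(1)] If $h:X\to\N_0$ satisfies $|h\circ S-h|=1$, $m(\{h=0\})>0$, and $\int2^{-h/2}dm<\infty$, then some state in
$\ex K_\beta(\gamma)$ generates an injective type III factor $N$ with $X_N\preceq X^\beta\preceq X_N$.
\item[(2)] Without any assumption on the existence of $h$, the same conclusion holds with $X^{2\beta}$ in place of $X^\beta$.
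\end{itemize}
\end{lemma}

\begin{proof}
(1) Define $\pi:X\to\{0,1\}^\Z$ by $2\pi(x)_k-1=h(S^{k+1}x)-h(S^kx)$. Since $h$ vanishes somewhere on almost every orbit,
it is a function of $\pi(x)$. Thus $\pi_*m$ is $\sigma$-finite, and the normalization $\nu$ of $\pi_*(2^{-h/2}m)$
satisfies (\ref{conformal}). It is conservative and ergodic, and so it gives an extreme KMS state of type III.
The push-forward by $\pi$ and the map $f\,\pi_*m\mapsto(f\circ\pi)m$ are Markov maps in the two directions.

(2) Choose $A\subset X$ with $0<m(A)<\infty$. Consider the transformation $(x,0)\mapsto(x,1)\mapsto(Sx,0)$ of
$X\times\{0,1\}$, and let $h$ be the distance to $A\times\{0\}$ along the orbit. The return times to this set are even,
so that $h$ changes by $\pm1$ at each step. Each level set of $h$ has measure at most $2m(A)$, and (1) applies.
\end{proof}

\section{Rigidity}
We regard the subgroups of a countable group $G$ as points of $\{0,1\}^G$.

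\begin{theorem}\label{main}
Let $M$ be a type III factor and let $G$ be a countable amenable group. There is a Borel map $H\mapsto\omega_H$ from
the subgroups of $G$ to $\ex K_\beta(\gamma)$ such that the factors $M_H=\pi_{\omega_H}(\cO_E)''$ have the following properties.
\begin{itemize}
\item[(1)] $M_H$ is an injective factor of type III$_0$, and $M_H\emb M$.
\item[(2)] $M_H\emb M_K$ if and only if $[H:H\cap gKg^{-1}]<\infty$ for some $g\in G$.
\item[(3)] There is no type III ITPFI factor $N$ with $N\emb M_H$.
\end{itemize}
\end{theorem}

The proof is divided into a series of lemmas. Using Lemma \ref{suspension}, we fix a conservative ergodic transformation $Y$
with $Y^{2\beta}\preceq X_M$. It enters the construction only through the following statement.

\begin{lemma}\label{split}
Let $f,f'\in L^1(Y)$ be states, let $0<\eta<1$, and let $L\in\N$. There are finitely many states $f_i$, weights
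$0<w_i\leq\eta$, and integers $d_i>L$ with $|d_i-d_j|>L$ for $i\neq j$, such that
$$f=\sum_iw_if_i,\qquad\Big\|f'-\sum_iw_i\theta_{d_i}f_i\Big\|\leq2\eta.$$
\end{lemma}

\begin{proof}
Set $g_0=f$ and $g'_0=f'$. At step $i\geq1$, call $d>L$ available if $|d-d_j|>L$ for all $j<i$.
Choose an available $d_i$ at which $\|g_{i-1}\wedge\theta_{-d}g'_{i-1}\|$ is at least half of its supremum over
the available $d$, and set
$$h_i=\eta\,(g_{i-1}\wedge\theta_{-d_i}g'_{i-1}),\quad g_i=g_{i-1}-h_i,\quad g'_i=g'_{i-1}-\theta_{d_i}h_i.$$
The decreasing limits $g_\infty$ and $g'_\infty$ have the same mass. If $d$ is available at step $i$, then
$\|g_\infty\wedge\theta_{-d}g'_\infty\|\leq2\|h_i\|/\eta$. This bound tends to $0$, and each step makes at most $2L+1$
integers unavailable. Therefore
$$\sum_{d>L}\|g_\infty\wedge\theta_{-d}g'_\infty\|\leq\frac{2(2L+1)}{\eta}\sum_i\|h_i\|<\infty.$$
If $g'_\infty\neq0$, conservativity and ergodicity imply that the densities of $\theta_{-d}g'_\infty$, $d>L$, have
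infinite sum almost everywhere. Since $g_\infty\neq0$ as well, the left-hand side would diverge. Thus $g_\infty=0$.

Take $r$ with $\|g_r\|\leq\eta$. The non-zero terms of $f=h_1+\cdots+h_r+g_r$, with the integers $d_1,\dots,d_{r+1}$,
give the required decomposition.
\end{proof}

We next prepare the group data. Consider the tail equivalence relation on $\{0,1\}^\N$ with the fair coin measure.
By the theorems of Dye and Ornstein-Weiss \cite{OW80}, it is isomorphic to the orbit relation of a free Bernoulli action
of $G\times\Z$. Taking the $G$-component, we get a Borel cocycle $\alpha(\ve',\ve)\in G$ on the tail relation whose kernel
is ergodic, and such that $\alpha(\cdot,\ve)$ is onto $G$ for almost every $\ve$. Set
$$D_n(\ve)=\#\{\ve';\;\ve'_i=\ve_i\text{ for }i>n,\ \alpha(\ve',\ve)=e\}.$$
Then $D_n\leq2^n$, and $D_n\to\infty$ almost everywhere. Choose $j(n)>n$ so that $D_{j(n)}<2^{n+1}$ has probability
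at most $2^{-n}$. By the Borel-Cantelli lemma, we have almost surely
\begin{equation}\label{growth}
D_{j(n)}\geq2D_n\quad\text{for all large }n.
\end{equation}
We set $\eta_n=2^{-n-j(n)}$.

We construct disjoint finite sets $V_n$ with probability measures $\pi_n$, states $f_v\in L^1(Y)$ for $v\in V_n$,
and integers $\ell_n$. Let $V_0$ be a point carrying an arbitrary state, and let $\ell_0=0$. Given the data for $n-1$,
we apply Lemma \ref{split} with $\eta=\eta_n$ to $(f_u,f_{u'})$ for each ordered pair $u,u'\in V_{n-1}$.
Each resulting index $i$ gives an element $v=(u,u',i)$ of $V_n$, for which we set
$$r_0(v)=u,\quad r_1(v)=u',\quad f_v=f_i,\quad d(v)=d_i,$$
$$\pi_n(v)=\pi_{n-1}(u)\pi_{n-1}(u')w_i.$$
Treating the pairs one after another with large enough $L$, we arrange that the integers $d(v)$, $v\in V_n$, exceed
$2\ell_{n-1}$ and are more than $2\ell_{n-1}$ apart. Let $\ell_n=\ell_{n-1}+\max_{v\in V_n}d(v)$. Then the intervals
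$$I_v=[d(v)-\ell_{n-1},d(v)+\ell_{n-1}]\subset(\ell_{n-1},\ell_n],\qquad v\in V_n,\ n\geq1,$$
are mutually disjoint, and
\begin{equation}\label{independent}
\pi_n(v)\leq\eta_n,\qquad(r_0,r_1)_*\pi_n=\pi_{n-1}\otimes\pi_{n-1}.
\end{equation}
In particular, for $k<n$ the $2^{n-k}$ maps $r_{\delta_{k+1}}\circ\cdots\circ r_{\delta_n}$, $\delta_i\in\{0,1\}$,
are independent random variables on $(V_n,\pi_n)$, each with law $\pi_k$.

Let $A$ be the compact space of sequences $z=(\ve_n,v_n)_{n\geq1}$ with $\ve_n\in\{0,1\}$, $v_n\in V_n$, and
$r_{\ve_n}(v_n)=v_{n-1}$. A cylinder of level $n$ is specified by $(\ve_1,\dots,\ve_n,v_n)$, and we give it the measure
$2^{-n}\pi_n(v_n)$. This defines a probability measure $m$, under which each $v_n$ is independent of the whole sequence $\ve$.

Let $F_n$ be the relation on $A$ of having the same $v_i$ for $i\geq n$ and the same $\ve_i$ for $i>n$, with $F_0$ the equality relation.
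We call its classes $n$-blocks, and the common value of $v_n$ the type of the block. An $n$-block has $2^n$ points,
parametrized by $(\ve_1,\dots,\ve_n)$. The relation $F=\bigcup_nF_n$ preserves $m$. It carries the cocycle $\alpha$,
pulled back through $z\mapsto\ve$, and the integer valued cocycle
$$c(z',z)=\lim_{n\to\infty}\big(p_n(z')-p_n(z)\big),\qquad p_n(z)=\sum_{i=1}^n\ve_id(v_i)\in[0,\ell_n].$$
The essential property of the construction is
\begin{equation}\label{reveal}
(z',z)\in F_n\setminus F_{n-1}\ \Longrightarrow\ |c(z',z)|\in I_{v_n(z)}.
\end{equation}
Thus a non-zero value of $c(z',z)$ determines both $n$ and $v_n(z)$.

Let $X$ be the quotient of $A\times\Z$ by the identifications $(z',k)\sim(z,k+c(z',z))$, and let $S$ be induced by
$(z,k)\mapsto(z,k+1)$. By (\ref{reveal}), each class meets each $A\times\{k\}$ at most once. Hence $X$ is a standard
Borel space containing $A=A\times\{0\}$, and $m$ extends to a $\sigma$-finite $S$-invariant measure.
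For $z,z'\in A$, we have $z'=S^kz$ exactly when $(z',z)\in F$ and $k=c(z',z)$.
In probabilistic terms, $X$ is the tail boundary of the Markov chain $(v_n,k+p_n)_n$.

We extend $\alpha$ to the orbit relation of $S$ by a Borel retraction of $X$ onto $A$ along the orbits.
For a subgroup $H\subset G$, let $X_H=X\times G/H$ with the measure preserving transformation
$$S_H(x,\xi)=(Sx,\alpha(Sx,x)\xi).$$
Let $F'\subset F$ be the kernel of $\alpha$, and let $F'_n=F'\cap F_n$. The $F'_n$-class of $z$ has $D_n(\ve)$ points.

\begin{lemma}\label{ergodic}
Every $X_H$, and in particular $X=X_G$, is conservative and ergodic.
\end{lemma}

\begin{proof}
The measures are non-atomic, so that ergodicity implies conservativity. It suffices to treat $H=\{e\}$. Almost every orbit
meets $A\times\{e\}$, and the relation induced on this set is $F'$. We show that $F'$ is ergodic.

Let $E_n$ be the operator of averaging over $F'_n$-classes, and let $\phi$ be a function of $(\ve_1,\dots,\ve_k,v_k)$.
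Write $\phi=\phi_1+\phi_0$, where $\phi_1$ is the conditional expectation of $\phi$ given $\ve$. Since the kernel of
$\alpha$ on $\{0,1\}^\N$ is ergodic, $E_n\phi_1$ converges to a constant. Given $\ve$, the function $E_n\phi_0$ is an
average of $D_n(\ve)$ centered random variables. By (\ref{independent}), two of them are independent unless
the corresponding points lie in the same $k$-block. Hence
$$\|E_n\phi_0\|_2^2\leq2^k\|\phi_0\|_\infty^2\int_AD_n^{-1}dm\longrightarrow0.$$
Such $\phi$ are dense in $L^2(A)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{below}
We have $X\preceq Y$.
\end{lemma}

\begin{proof}
Set $U_n(z)=\theta_{p_n(z)}f_{v_n(z)}$, which is a state on $Y$. On a cylinder of level $n-1$ with $v_{n-1}=u$,
the average of $U_n$ is
$$\theta_{p_{n-1}}\Big(\frac12\sum_{r_0(v)=u}\frac{\pi_n(v)}{\pi_{n-1}(u)}f_v
+\frac12\sum_{r_1(v)=u}\frac{\pi_n(v)}{\pi_{n-1}(u)}\theta_{d(v)}f_v\Big).$$
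By construction, this is within $\eta_n$ of $U_{n-1}=\theta_{p_{n-1}}f_u$. Therefore
$\Phi(\phi)=\lim_n\int_A\phi\,U_n\,dm$ exists for every cylinder function $\phi$, and $\Phi$ extends to a positive
mass preserving map from $L^1(A)$ to $L^1(Y)$.

Two cylinders $C,C'$ of level $n$ with the same $v_n$ satisfy $C'=S^kC$, where $k=p_n(C')-p_n(C)$, and
$U_i(S^kz)=\theta_kU_i(z)$ for $z\in C$ and $i\geq n$. Each set $A\cap S^{-k}A$ is a union of such cylinders $C$.
Thus $\Phi(\theta_k\phi)=\theta_k\Phi(\phi)$ whenever $\phi$ and $\theta_k\phi$ are both supported in $A$.
Choose a partition $X=\bigsqcup_kS^kA_k$ with $A_k\subset A$. Then
$\sum_k\theta_k\phi_k\mapsto\sum_k\theta_k\Phi(\phi_k)$, for $\phi_k\in L^1(A_k)$, is a Markov map.
\end{proof}

\begin{lemma}\label{rigid}
$X_H\preceq X_K$ if and only if $H$ has a finite orbit in $G/K$.
\end{lemma}

\begin{proof}
If $O\subset G/K$ is a finite $H$-orbit, the kernel sending $(x,gH)$ to the uniform measure on $\{x\}\times gO$
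defines a Markov map.

Conversely, a Markov map $\Phi$ is given by an almost everywhere equivariant kernel. For $z\in A$, let
$P_z\in\Prob(X_K)$ be its value at $(z,H)$. Then
\begin{equation}\label{kernel}
P_{z'}=(S_K^{c(z',z)})_*P_z\quad\text{for almost all }(z',z)\in F\text{ with }\alpha(z',z)\in H.
\end{equation}
Let $\zeta=\int_A\delta_z\otimes P_z\,dm(z)$, a probability measure on $A\times X_K$. We lift $F'_n$ to this space by
relating $(z,y)$ to $(z',S_K^{c(z',z)}y)$. By (\ref{kernel}), the lifted relations preserve $\zeta$.
Let $B=A\times(A\times G/K)$. After composing $\Phi$ with some $\theta_k$, we may assume $\zeta(B)>0$.

We claim that $(z^*,z)\in F$ for $\zeta$-almost every $(z,(z^*,\xi))\in B$. Let $b_n$ be the number of points of $B$
in its lifted $F'_n$-class. By the reverse martingale theorem, $b_n/D_n$ converges to a conditional expectation of $1_B$,
which is positive almost everywhere on $B$. Together with (\ref{growth}), this gives $b_{j(n)}>b_n$ for all large $n$.
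In other words, the set $J=\{n;\;b_n>b_{n-1}\}$ meets $(n,j(n)]$ for all large $n$.

If $n\in J$, there is $z'$ with $(z',z)\in F_n\setminus F_{n-1}$ and $S^{c(z',z)}z^*\in A$. The integer $c(z',z)$ is then
a return time to $A$ for both $z$ and $z^*$. By (\ref{reveal}),
\begin{equation}\label{sametype}
v_n(z^*)=v_n(z),\qquad n\in J.
\end{equation}
On the other hand, by (\ref{independent}), the probability that the $j(n)$-block of $z$ contains a second $n$-block of
type $v_n(z)$ is at most $2^{j(n)}\eta_n=2^{-n}$. Almost surely this happens for only finitely many $n$.
Let $n<n'$ be large consecutive elements of $J$. Since $n'\leq j(n)$, the equation
$$r_{\delta_{n+1}}\circ\cdots\circ r_{\delta_{n'}}(v_{n'}(z))=v_n(z)$$
has the unique solution $\delta_i=\ve_i(z)$. By (\ref{sametype}), $\delta_i=\ve_i(z^*)$ is also a solution.
Thus $\ve_i(z^*)=\ve_i(z)$ for all large $i$, and (\ref{sametype}) proves the claim.

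Composing $\Phi$ with a further $\theta_k$, we may now assume that the summable function $q_z(\xi)=P_z(\{(z,\xi)\})$
on $G/K$ is non-zero for $z$ in a set of positive measure. Eq.(\ref{kernel}) gives
$q_{z'}(\alpha(z',z)\xi)=q_z(\xi)$ whenever $\alpha(z',z)\in H$. Since $F'$ is ergodic, $q_z$ is almost everywhere
equal to a fixed $q\neq0$. Since $\alpha$ takes all the values in $H$, the function $q$ is $H$-invariant.
Any $H$-orbit in its support is finite.
\end{proof}

\begin{lemma}\label{noproduct}
There is no type III ITPFI factor $N$ with $X_N\preceq X^{2\beta}$.
\end{lemma}

\begin{proof}
Otherwise we have (\ref{factorization}). Set $\delta=\kappa^4/3$ and fix $k\in\N$. Take $\mu=\mu_j$ and
$\lambda=\lambda_j$ with $(2\ell_k+1)\sup_t\mu(\{t\})\leq\delta$. For $y\in X$, let $\Lambda(y)=\{t\in\Z;\;S^ty\in A\}$.
We have
$$\iint\mu(\Lambda(y)\cap\Lambda(y'))\,d\lambda(y)d\lambda(y')=\sum_t\mu(\{t\})\lambda(S^{-t}A)^2\geq\kappa^2.$$
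Fix $y'$ for which the integral in $y$ is at least $\kappa^2$. If $y,t,t'$ are independent with laws $\lambda,\mu,\mu$,
then $t,t'\in\Lambda(y)\cap\Lambda(y')$ with probability at least $\kappa^4=3\delta$.

The map $t\mapsto S^ty'$ identifies $\Lambda(y')$ with an $F$-class, and so $\Lambda(y')$ is divided into blocks.
Call a block heavy if its $\mu$-measure is at least $\delta$. The blocks containing a given $t$ form an increasing
sequence, and the union of those that are not heavy has measure at most $\delta$. Thus $t$ and $t'$ lie in a common
block that is not heavy with probability at most $\delta$. Also $|t-t'|\leq\ell_k$ with probability at most $\delta$.

Hence, with probability at least $\delta$, we have $t,t'\in\Lambda(y)\cap\Lambda(y')$ and the smallest block of
$\Lambda(y')$ containing both is a heavy $n$-block with $n>k$. In this event (\ref{reveal}), applied to $t'-t$, shows that
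$v_n(S^ty)$ is the type of that block. Let $W_n\subset V_n$ be the set of types of the heavy $n$-blocks, so that
$\#W_n\leq1/\delta$. The set $B_k=\bigcup_{n>k}\{z\in A;\;v_n(z)\in W_n\}$ satisfies
$$g(B_k)\geq(\mu*\lambda)(B_k)\geq\delta,\qquad m(B_k)\leq\frac1\delta\sum_{n>k}\eta_n.$$
Letting $k\to\infty$, we contradict the absolute continuity of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega_H$ be given by Lemma \ref{KMS}(2) for $X_H$ and the set $A\times\{H\}$. It is computed from the return times
$\{c(z',z);\;\alpha(z',z)\in H\}$, which are Borel in $(H,z)$, and so $H\mapsto\omega_H$ is Borel.
The factor $M_H$ is injective and of type III, and $X_{M_H}\preceq X_H^{2\beta}\preceq X_{M_H}$.

Now (2) follows from Proposition \ref{dictionary} and Lemmas \ref{suspension} and \ref{rigid}.
The projection of $X_H$ onto $X$ and Lemma \ref{below} give
$$X_{M_H}\preceq X^{2\beta}\preceq Y^{2\beta}\preceq X_M.$$
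Thus $M_H\emb M$, and (3) follows from Lemma \ref{noproduct}. Finally $M_H$ is of type III$_0$, because the other
injective type III factors are ITPFI.
\end{proof}

We recall from \cite[Section 2]{HM09} that for injective type III factors, $N\emb M$ holds if and only if $N_*$ is
completely isomorphic to a completely complemented subspace of $M_*$. Moreover, $M_*$ is never completely isomorphic to
the predual of a semifinite injective factor \cite[Theorem 1.1]{HM09}. The case $G=\{e\}$ of Theorem \ref{main} therefore gives

\begin{cor}\label{predual}
Every type III factor contains with expectation an injective type III$_0$ factor whose predual is not completely
isomorphic to the predual of any ITPFI factor.
\end{cor}

A variation of the construction shows that subfactors of a given factor need have nothing of type III in common.

\begin{cor}\label{nobasis}
Let $M$ be a type III factor. There are injective type III$_0$ factors $N_u\emb M$, $u\in\{0,1\}^\N$, such that for
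$u\neq u'$ no type III factor embeds with expectation into both $N_u$ and $N_{u'}$. In particular, given fewer than
$2^{\aleph_0}$ type III factors, some $N_u$ contains none of them with expectation, and no type III factor is minimal for $\emb$.
\end{cor}

\begin{proof}
Perform the construction along a binary tree, extending the data of level $n-1$ in two ways at each node. Since $L$
in Lemma \ref{split} is arbitrary, we can treat the nodes one at a time and make all the intervals $I_v$ in the tree
mutually disjoint. Each branch $u$ gives a system $(X_u,S_u)$ with base $A_u$, and a factor $N_u\emb M$ as above.
For $u\neq u'$, by (\ref{reveal}) only finitely many integers occur as return times for both $A_u$ and $A_{u'}$.

Suppose that a type III factor $N$ embeds with expectation into $N_u$ and $N_{u'}$. The time $2\beta$ map $T$ of $X_N$ is
conservative, and it has Markov maps to $X_u$ and $X_{u'}$, given by kernels $P_y$ and $P'_y$. For a faithful state $\chi$
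on $X_N$, the measure $\int\delta_y\otimes P_y\otimes P'_y\,d\chi(y)$ is non-singular for $T\times S_u\times S_{u'}$,
with the same Radon-Nikodym cocycle as $\chi$. By Hopf's criterion this transformation is conservative.
After shifting the two kernels, $X_N\times A_u\times A_{u'}$ has positive measure, and so some point returns to it
infinitely often. This is a contradiction.
\end{proof}

\section{The Borel complexity}
We equip the set of von Neumann algebras on $\ell^2$ with the Effros Borel structure \cite{E65}, and its subsets
with the relative structure. A relation $R$ is Borel reducible to $R'$ if there is a Borel map $f$ such that $xRy$
is equivalent to $f(x)R'f(y)$. A relation on a Polish space is $K_\sigma$ if it is a countable union of compact sets.

\begin{theorem}\label{complexity}
Consider the set of injective type III factors on $\ell^2$.
\begin{itemize}
\item[(1)] The relation $\emb$ and complete isomorphism of the preduals are Borel.
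\item[(2)] Every $K_\sigma$ quasi-order is Borel reducible to $\emb$, and every $K_\sigma$ equivalence relation to
complete isomorphism of the preduals. The reductions can be chosen with values in the factors that arise from
$\ex K_\beta(\gamma)$ and embed with expectation into a given type III factor.
\end{itemize}
\end{theorem}

The point of (1) is that ergodicity makes the normality of a Markov map a countable union of closed conditions.
Let $\Omega=[1/2,2]^\Z$, with the shift $\sigma$. Fix a faithful normal state of $B(\ell^2)$, and let $\varphi$ be its
restriction to a type III factor $M$. Then $\chi=\frac13\sum_{k\in\Z}2^{-|k|}\theta_k\hat\varphi$ is a faithful state
on $X_M$. If $T$ is the time one map, the function $\rho=d\chi\circ T/d\chi$ takes values in $[1/2,2]$.
Let $\nu_M\in\Prob(\Omega)$ be the image of $\chi$ under $x\mapsto(\rho(T^kx))_k$.
Then $d\nu_M\circ\sigma/d\nu_M=x_0$. Hence the push-forward of measures and the pull-back of densities are Markov maps
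in both directions between $(X_M,T)$ and $(\Omega,\nu_M,\sigma)$.

\begin{lemma}\label{measurable}
The map $M\mapsto\nu_M$ is Borel.
\end{lemma}

\begin{proof}
Define $u_k\in C(\Omega)$ by $u_0=1$ and $u_{k+1}=x_ku_k$. For a finitely supported rational sequence $(c_k)$, we have
$$\int_\Omega\Big|\sum_kc_ku_k\Big|d\nu_M=\Big\|\sum_kc_k\theta_{-k}\chi\Big\|.$$
Since $u_0=1$, the integrals on the left determine the law of every real linear combination of the $u_k$, and so they
determine the measure. They thus give a continuous injection of the compact space $\Prob(\Omega)$ into $\R^\N$, and it
suffices to show that the right-hand side is Borel in $M$.

We may replace $\chi$ by $\hat\varphi$, and translate all the indices far to the right without changing the norm.
The right-hand side is therefore a limit, uniformly in $M$, of functions $\|\sum_kn_ke^{-k}\theta_k\hat\varphi\|$ with
finitely supported integer sequences $(n_k)$. By (\ref{scale}) and (\ref{HS1}), such a function is the distance between
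the unitary orbits of $\varphi\otimes\Tr(a_+\cdot)$ and $\varphi\otimes\Tr(a_-\cdot)$ in $M\otimes M_n(\C)$,
for two fixed positive diagonal matrices $a_\pm$. This distance is Borel, as it can be computed from strongly$^*$ dense
sequences in the unit ball and in the unitary group chosen as Borel functions of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}]
(1) Let $\mathcal C$ be the compact set of those $\zeta\in\Prob(\Omega\times\Omega)$ that satisfy
$$\int f\,d\zeta=\int x_0f(\sigma x,\sigma x')\,d\zeta(x,x'),\qquad f\in C(\Omega\times\Omega).$$
Denote the marginals by $\zeta_1$ and $\zeta_2$. Let $\cR_n$ be the set of pairs $(\zeta_1,\nu')$ with
$\zeta\in\mathcal C$ and $\nu'\in\Prob(\Omega)$, for which some positive measure of mass $1/n$ is dominated by both
$\zeta_2$ and $\nu'$. It is compact, being a continuous image of a compact set. By Proposition \ref{dictionary} and
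Lemma \ref{measurable}, it suffices to show that $X_N\preceq X_M$ if and only if $(\nu_N,\nu_M)\in\bigcup_n\cR_n$.

If $X_N\preceq X_M$, we get a Markov map $\Phi$ from $(\Omega,\nu_N)$ to $(\Omega,\nu_M)$. The measure $\zeta$ with
$\zeta(f\otimes f')=\Phi(f\nu_N)(f')$ belongs to $\mathcal C$, and satisfies $\zeta_1=\nu_N$ and $\zeta_2\ll\nu_M$.

Conversely, let $\zeta\in\mathcal C$ with $\zeta_1=\nu_N$ and with $\zeta_2$ not singular to $\nu_M$. Send $f\nu_N$ to
the part of the second marginal of $(f\otimes1)\zeta$ that is absolutely continuous with respect to $\nu_M$.
This is a non-zero positive linear contraction. It commutes with the shift, because $\zeta$ and $\nu_N$ have the same
Radon-Nikodym cocycle and $\nu_M$ is quasi-invariant. We obtain a non-zero positive map $\Psi:L^1(X_N)\to L^1(X_M)$
commuting with $\theta_1$. Then $\Phi=\int_0^1\theta_t\Psi\theta_{-t}\,dt$ is non-zero and positive, and it commutes with the flows.
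Since $X_N$ is ergodic, $\Phi^*(1)$ is a positive constant, and a multiple of $\Phi$ is a Markov map.

The statement about the preduals follows, as they are completely isomorphic exactly when $N\emb M$ and $M\emb N$ \cite{HM09}.

(2) By Rosendal \cite{Ro05}, every $K_\sigma$ quasi-order, and in particular every $K_\sigma$ equivalence relation,
is Borel reducible to the relation $\sup_n(x_n-y_n)<\infty$ on $\prod_n\{0,\dots,n-1\}$. Let
$$G=\Big(\bigoplus_{n\in\N}\Z[1/2]\Big)\rtimes\Z,\qquad H_x=\bigoplus_{n\in\N}2^{-x_n}\Z,$$
where the generator of $\Z$ acts by multiplication by $2$. The group $G$ is metabelian, and so it is amenable.
The conjugates of $H_y$ are the groups $2^{-k}H_y$, $k\in\Z$, and
$$[H_x:H_x\cap2^{-k}H_y]=\prod_n2^{\max\{0,\,x_n-y_n-k\}}.$$
This is finite for some $k$ if and only if $\sup_n(x_n-y_n)<\infty$. Since the GNS construction is Borel,
Theorem \ref{main} shows that $x\mapsto M_{H_x}$ is the desired reduction.
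\end{proof}

Eventual equality on $[0,1]^\N$ is $K_\sigma$, and by Kechris-Louveau \cite{KL97} it is not Borel reducible to the orbit
relation of any Borel action of a Polish group. Isomorphism of type III factors on $\ell^2$ is such an orbit relation,
since it is always spatial. We conclude

\begin{cor}\label{orbit}
Complete isomorphism of the preduals of injective type III factors is not Borel reducible to the orbit equivalence
relation of any Borel action of a Polish group. In particular, there is no Borel way to select, up to isomorphism,
one factor from each class.
\end{cor}

\begin{remark}
According to the preprints \cite{GHZ26} and \cite{GH26}, for injective type III factors and $1\leq p<\infty$, $p\neq2$,
the Banach spaces $L^p(N)$ and $L^p(M)$ are isomorphic exactly when $X_N\preceq X_M\preceq X_N$. We have not used this result.
With it, Corollary \ref{predual}, Theorem \ref{complexity}, and Corollary \ref{orbit} hold for Banach space isomorphism
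of the $L^p$-spaces as well, where in Corollary \ref{predual} the ITPFI factors are taken to be of type III.
\end{remark}

\section{An example}
The construction in Section 3 has to work below an arbitrary flow, and is for this reason not explicit.
If we only want a factor without type III Araki-Woods subfactors with expectation, a familiar Markov chain is enough.

\begin{example}\label{walk}
Let $(W_k)_{k\in\Z}$ be the two-sided simple random walk on $\Z$, where $W_0=j$ has probability proportional to $2^{-|j|/2}$.
Set $x_k=1$ if $|W_{k+1}|>|W_k|$, and $x_k=0$ otherwise. Then the law of $(x_k)_k$ satisfies (\ref{conformal}), and
the corresponding KMS state generates an injective type III$_0$ factor that contains no type III ITPFI factor with expectation.
\end{example}

\begin{proof}
Let $(X,m,S)$ be the shift of the walk with its infinite invariant measure, normalized so that $A=\{W_0=0\}$ has measure one.
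It is conservative and ergodic, and our state is the one given by Lemma \ref{KMS}(1) for $h=|W_0|$.
It suffices to rule out (\ref{factorization}). Let $\Lambda(y)$ be the set of zeros of a path $y$.

The probability of a return to $0$ at time $k\geq0$ is $O((k+1)^{-1/2})$. So for a finite set $L\subset\Z$, the expected
number of zeros in $L$ from any given zero onward is $O(|L|^{1/2})$, with an absolute constant. The Markov property, applied to
positive and negative times separately, gives
\begin{equation}\label{moment}
\int_A|L\cap\Lambda(z)|^4dm(z)\leq C|L|^2.
\end{equation}

Let $\mu=\mu_j$ and $\lambda=\lambda_j$ be as in (\ref{factorization}), and set
$L_i=\{t;\;2^{-i-1}<\mu(\{t\})\leq2^{-i}\}$. These sets are empty for $i<i_0$, where $i_0\to\infty$ as $j\to\infty$.
Call $i$ large if $|L_i|\geq2^{i/2}$. The other sets $L_i$ have total $\mu$-measure at most $\sum_{i\geq i_0}2^{-i/2}$,
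which is eventually less than $\kappa/4$. For each $y$, the sets $L_i\cap\Lambda(y)$ with fewer than $\kappa|L_i|/8$ points
have total $\mu$-measure at most $\kappa/4$. Since $(\mu*\lambda)(A)\geq\kappa$, the set
$$B=\bigcup_{i\text{ large}}\ \bigcup_{t\in L_i}\{z\in A;\;|(L_i-t)\cap\Lambda(z)|\geq\kappa|L_i|/8\}$$
satisfies $g(B)\geq(\mu*\lambda)(B)\geq\kappa/2$. However, (\ref{moment}) implies
$$m(B)\leq C(8/\kappa)^4\sum_{i\text{ large}}\frac1{|L_i|}\leq C(8/\kappa)^4\sum_{i\geq i_0}2^{-i/2}\longrightarrow0,$$
which contradicts the absolute continuity of $g$.
\end{proof}

The two bounds in Theorem \ref{complexity} do not quite meet, and the lower one uses factors that are far from being ITPFI.

\begin{problem}
Is complete isomorphism of the preduals of injective type III factors Borel reducible to a $K_\sigma$ equivalence relation?
Does Corollary \ref{orbit} remain true for the Araki-Woods factors alone?
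\end{problem}

\end{document}
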